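\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\ddth}{\partial_\theta}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{backtheorem}{Background Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\title{\sc Straightening Engel Deformations\\ with One Bracket Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract: Montgomery proved that a small deformation of a standard Engel
domain is isomorphic to another standard domain, that these domains are
classified by pairs of Legendrian direction fields, and that the deformations
of one such domain include the Zoll deformations of the round two-sphere,
taken up to projective equivalence. We give a short proof. It rests on a
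two-line computation of Lie brackets, which is applied three times. No normal
form, leaf space, stability theorem or conjugacy theorem for geodesic flows is
quoted, and the Zoll deformation need not be small.}

\section{Introduction}

Contact structures have no local invariants, by Darboux's theorem, and on a
closed manifold they have no nontrivial deformations, by Gray's \cite{Gray}.
Engel structures have the first property but lack the second. Each of them
determines a line field, whose dynamics can change under deformation
(Gershkovich \cite{Gershk}). Stability returns if the line field is held fixed
(Golubev \cite{Golubev}).

Montgomery \cite{Mont} considered standard Engel domains. These are products
of a contact three-manifold with an interval, and their line field has no
recurrence. His main theorem says that a small deformation of such a domain
can be undone by moving its two boundary components. He completed it by
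classifying the domains, and by showing that Zoll metrics furnish deformations
on $\R P^3\times[0,\pi/2]$. These are Theorems 1, 2 and 4 of the 1997 version
of \cite{Mont}, and Theorems 1, 2 and 3 below. We prove all three, together
with his realization lemma. His local application to germs of second order
equations is not treated here.

The proofs in \cite{Mont} go as follows. The straightening uses the contact
structure on the leaf space of the line field, its invariance under holonomy,
and a development map. It is written out for deformations which are constant
near the boundary; the general case needs Gray's theorem as well. The
classification uses the Engel normal form and a projective structure on the
leaves. The realization lemma uses contact Hamiltonians, and needs a smallness
hypothesis to verify the Engel condition. The Zoll theorem passes to the
cotangent bundle, invokes Weinstein's conjugacy theorem for Zoll flows
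\cite[Appendix B]{Guillemin}, and then repairs the contact structure with a
version of Gray's theorem relative to a Legendrian line field. Later work on
Engel products and development \cite{Adachi, Yamazaki} also proceeds through
the leaf space. We know of no second proof of the Zoll theorem.

Two observations remove most of this apparatus. The first is that the holonomy,
Gray's theorem and its relative version are, for the present purpose, a single
explicit formula (\S5). The formula also produces the line field of the
deformed structure, so that no general theory of Engel manifolds is required.
The second is that the deformations in the realization lemma can be defined as
pull-backs of the standard structure. There is then no Engel condition to
check, and no need for smallness.

\medskip
{\sc Credits.} The theorems are Montgomery's. The isomorphism which we
construct in \S6.1 is his development map, an instance of Cartan's
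deprolongation; by Lemma \ref{descent} there is essentially no other. Lemma
\ref{flow} is a version, in a frame, of the known fact that the characteristic
flow of an even contact structure preserves it \cite[\S2.1]{Vogel}. That Gray's
theorem can be viewed in this way is explained by \v Severa \cite{Severa}.
Lemma \ref{descent} is a form of the known description of the automorphisms of
a prolongation \cite[\S2.3]{Vogel}, \cite{Yamazaki}. The averaging in \S6.4 is
the usual argument for the rigidity of compact group actions, a result of
Palais and Stewart \cite{PS}. The cut-off in \S6.3 is the usual argument for
isotopy extension; related constructions by angle functions appear in
\cite{Adachi} and \cite[\S1.5]{Mitsu}. Our contribution is the reduction of
Montgomery's theorems to these few steps, each of which is proved below.

\section{Preliminaries}

\subsection{Definitions}

Manifolds are connected, and all maps and families are smooth. The parameter
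$t$ runs over a compact interval $J$ containing $0$, and an {\sc isotopy} is a
family of diffeomorphisms equal to the identity at parameter $0$. We write
$\spn{X,Y}$ for a linear span and $[v]$ for the ray, or {\sc direction}, of a
nonzero vector.

A plane field $\spn{X,Y}$ on a three-manifold is {\sc contact} if
$X,Y,[X,Y]$ are independent. A two-plane field $\D$ on a four-manifold is
{\sc Engel} if $\D^2=\D+[\D,\D]$ has rank three and $\D^2+[\D,\D^2]$ has rank
four.

\subsection{Prolongations}

For a two-plane field $\eta$ on a manifold $N$, let $\pi:S\eta\to N$ be the
circle bundle of directions in $\eta$. The {\sc prolongation} of $\eta$ is the
two-plane field on $S\eta$ given by
\begin{equation}\label{prol}
[v]\longmapsto d\pi^{-1}(\R v).
\end{equation}
If a diffeomorphism $f$ of $N$ preserves $\eta$, then the two maps
$$\pm\hat f:[v]\longmapsto[\pm df(v)]$$
preserve the prolongation.

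\subsection{Examples}

\subsubsection{Contact three-manifolds}

Let $\xi=\spn{V_0,V_1}$ be a contact structure with a global frame on a closed
three-manifold $M$. Put
$$V(\theta)=\cos\theta\,V_0+\sin\theta\,V_1,\qquad
V'(\theta)=-\sin\theta\,V_0+\cos\theta\,V_1 .$$
The angle $\theta$ identifies $S\xi$ with $M\times S^1$, and the prolongation
becomes $\D_0=\spn{\ddth,V}$. It is Engel, because
\begin{equation}\label{std}
[\ddth,V]=V',\qquad [\ddth,V']=-V,\qquad [V,V']=[V_0,V_1].
\end{equation}

\subsubsection{The two-sphere}

The prolongation of $TS^2$ is a contact structure $\xi$ on
$STS^2\cong\R P^3$; locally it is
$\spn{\partial_\alpha,\ \cos\alpha\,\partial_x+\sin\alpha\,\partial_y}$. Let
$K$ generate the counterclockwise rotation of the fibers. A metric $g$
identifies directions with unit vectors, and so its geodesic flow defines a
vector field $G_g$ on $STS^2$. At $[v]$, the vector $d\pi(G_g)$ is a positive
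multiple of $v$. Hence $K,G_g$ is a frame for $\xi$, whatever the metric.

\subsection{Background Results}

Theorems 1 and 2 use only basic facts about flows. For Theorem 3 we also quote
two classical results on surfaces.

\begin{backtheorem}[Gromoll--Grove \cite{GG}, Weinstein \cite{Weinstein}]
\label{length}
If all geodesics of a metric on $S^2$ are closed, then they have a common prime
length $\ell$, and $\ell^2=\pi\cdot\mathrm{area}$.
\end{backtheorem}

This serves only to normalize the period. It is unnecessary if Zoll metrics are
defined, as they often are, to have all geodesics of length $2\pi$. The same
normalization is implicit in the use of the conjugacy theorem in \cite{Mont}.

\begin{backtheorem}[Beltrami \cite{Beltrami}; Killing--Hopf, see
\cite{doCarmo}]
\label{beltrami}
A metric on $S^2$ whose unparameterized geodesics are the great circles has
constant curvature. If two metrics on $S^2$ have the same constant curvature,
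then each linear isometry from a tangent plane of the first to a tangent plane
of the second is the differential of a unique global isometry.
\end{backtheorem}

As in \cite{Mont}, this is needed only to recognize the round metrics among
the Zoll metrics.

\subsection{The characteristic line field}

Call a section $Z$ of an Engel field $\D$ {\sc characteristic} if
$[Z,\D^2]\subset\D^2$. Isomorphisms respect this notion. By (\ref{std}), the
characteristic sections of $\D_0$ are exactly the multiples of $\ddth$. Thus
the characteristic curves of $\D_0$ are the fibers of $\pi$.

\section{Deformations of an Engel Domain}

\begin{definition}
The {\sc standard domain} of a frame $V_0,V_1$ for $\xi$ is
$$\Omega=\Omega(V_0,V_1)=M\times[0,\pi/2]\subset S\xi,$$
with the Engel field $\D_0$. Its {\sc bottom} is $\{\theta=0\}$ and its
{\sc top} is $\{\theta=\pi/2\}$. We orient $\Omega$ by
$(\ddth,V_0,V_1,[V_0,V_1])$ and $\D_0$ by $(\ddth,V)$.
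\end{definition}

The domain consists of the directions of nonnegative combinations of $V_0$ and
$V_1$. It depends only on the directions of these two fields, and we use the
same notation for a pair of direction fields.

A {\sc deformation} is a family $\D_t$ of Engel fields on $\Omega$ which starts
at $\D_0$. It is {\sc constant near the ends} if $\D_t=\D_0$ on a neighborhood
of the top and bottom. Two deformations are {\sc equivalent} if an isotopy of
$\Omega$ carries one to the other, and a deformation equivalent to the constant
one is {\sc trivial}.

\begin{question}
Which Engel manifolds arise by deforming a standard domain, and when are two of
them isomorphic?
\end{question}

{\bf Answer} (Montgomery):

\begin{theorem}
Let $\D_t$ be a deformation on $\Omega=\Omega(V_0,V_1)$. For small $t$ there
are independent Legendrian direction fields $V_{0t},V_{1t}$ on $(M,\xi)$ and
Engel isomorphisms
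$$\psi_t:(\Omega,\D_t)\to(\Omega(V_{0t},V_{1t}),\D_0),$$
smooth in $t$, with $\psi_0=\id$.

Suppose the deformation is constant near the ends. Then following the
characteristic curves of $\D_t$ from bottom to top defines a contact
diffeomorphism $\phi_t$ of $(M,\xi)$, the {\sc bottom-to-top map}, and one can
take $V_{0t}=V_0$ and $V_{1t}=\phi_t^*V_1$.
\end{theorem}

\begin{theorem}
Two standard domains $\Omega(V_0,V_1)$ and $\Omega(\tilde V_0,\tilde V_1)$ in
$S\xi$ are related by an Engel isomorphism preserving both orientations exactly
when some contact diffeomorphism carries the directions of $V_0,V_1$ to those
of $\tilde V_0,\tilde V_1$.
\end{theorem}

\begin{lemma}[Realization lemma]\label{real}
Let $\phi_t$ be a contact isotopy such that $V_0$ and $\phi_t^*V_1$ are
everywhere independent, for every $t\in J$. Then $\phi_t$ is the bottom-to-top
map of a deformation $\D_t$, $t\in J$, which is constant near the ends.
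Moreover there is a family of Engel isomorphisms
$\psi_t:(\Omega,\D_t)\to(\Omega(V_0,\phi_t^*V_1),\D_0)$ with $\psi_0=\id$.
\end{lemma}

The hypothesis holds for every $C^1$-small isotopy, which is the case stated
in \cite{Mont}.

\medskip
{\sc Remark.} Compactness of $M$ is tacit in \cite{Mont}, and Theorem 1 needs
some such assumption. Over $M=\R^3$ take
$\D_t=\spn{\ddth,V((1+t^2x^2)\theta)}$. For each $t\ne0$ the Legendrian line
makes more than a half turn along some characteristic curves, and this never
happens in a standard domain. Our proof of Theorem 1 does apply, unchanged, to
compactly supported deformations over an open $M$.

\section{The Appearance of Zoll Metrics}

A metric on $S^2$ is {\sc Zoll} if each of its geodesics is closed. A
{\sc projective equivalence} from $g$ to $\tilde g$ is a diffeomorphism $h$
such that $h_*g$ and $\tilde g$ have the same unparameterized geodesics, that
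is, such that $G_{h_*g}$ and $G_{\tilde g}$ have the same direction.

\begin{theorem}
Let $g_t$, $t\in J$, be a family of Zoll metrics starting at the unit round
metric $g_0$, and let $\Omega=\Omega(K,G_{g_0})\cong\R P^3\times[0,\pi/2]$.
\begin{itemize}
\item[(A)] There is a deformation $\D_t$ on $\Omega$, constant near the ends,
and a family of Engel isomorphisms
$\psi_t:(\Omega,\D_t)\to(\Omega(K,G_{g_t}),\D_0)$, $t\in J$, with
$\psi_0=\id$.
\item[(B)] This deformation is trivial if and only if there are radii $r_t$
and an isotopy $j_t$ of $S^2$ with $j_t^*g_t=r_t^2g_0$.
\item[(C)] The deformations $\D_t,\tilde\D_t$ belonging to two families
$g_t,\tilde g_t$ are equivalent if and only if there is an isotopy of
projective equivalences from $g_t$ to $\tilde g_t$. For a single value of $t$,
an orientation preserving diffeomorphism of $\Omega$ carrying $\D_t$ to
$\tilde\D_t$ exists if and only if $g_t$ and $\tilde g_t$ are projectively
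equivalent.
\end{itemize}
\end{theorem}

{\sc Discussion.} By the realization lemma, (A) asks for a contact isotopy
which carries the direction of $G_{g_0}$ to that of $G_{g_t}$. Averaging over
the periodic geodesic flows gives a vector field whose flow matches these
directions, but which need not respect $\xi$. It will be corrected by
subtracting a multiple of the geodesic field. The same correction, applied to a
section of a deformed Engel field, proves Theorem 1.

\section{Correcting a Transverse Field}

Let $I$ be an interval containing $0$, with coordinate $s$, and call the sets
$M\times\{s\}$ {\sc slices}. Suppose that $A,X,Y$ are vector fields on
$M\times I$ such that
\begin{equation}\label{hyp}
ds(A)=1,\qquad ds(X)=ds(Y)=0,\qquad X,Y,[X,Y]\ \hbox{are independent.}
\end{equation}
Then $\spn{X,Y}$ is a contact structure $\xi_s$ on each slice. The brackets
$[A,X]$ and $[A,Y]$ annihilate $s$, so they are tangent to the slices. Hence
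there are unique smooth functions $b,c$ with
$$[A,X]\equiv b\,[X,Y],\qquad [A,Y]\equiv c\,[X,Y]\pmod{X,Y}.$$
Define the {\sc corrected field}
\begin{equation}\label{W}
W=A-cX+bY .
\end{equation}
Since $ds(W)=1$ and $M$ is closed, the integral curves of $W$ have the form
$s\mapsto(f_s(m),s)$ for an isotopy $f_s$ of $M$, defined for all $s\in I$.

\begin{lemma}[Flow lemma]\label{flow}
The diffeomorphism $f_s$ carries $\xi_0$ to $\xi_s$.
\end{lemma}

{\sc Proof.} Modulo $X$ and $Y$,
$$[W,X]\equiv b[X,Y]+b[Y,X]=0,\qquad [W,Y]\equiv c[X,Y]-c[X,Y]=0 .$$
So the flow of $W$ preserves $\spn{X,Y}$. QED

\medskip
If $A,X,Y$ depend smoothly on a further parameter, then so do $W$ and $f_s$.

\section{Proofs}

\subsection{Proof of Theorem 1}

We shrink the range of $t$ as needed, using the compactness of $\Omega$.

The plane field $\spn{V',[V_0,V_1]}$ is complementary to $\D_0$, and hence to
$\D_t$. Project $\ddth$ and $V$ along it to obtain a frame $A_t,X_t$ for
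$\D_t$, and put $Y_t=[A_t,X_t]$. Then $d\theta(A_t)=1$ and
$d\theta(X_t)=d\theta(Y_t)=0$. On any open subset of $\Omega$ where
$\D_t=\D_0$ we have
\begin{equation}\label{same}
(A_t,X_t,Y_t)=(\ddth,V,V').
\end{equation}
In particular (\ref{hyp}) holds with $s=\theta$ at $t=0$, and therefore for
small $t$. Write $\xi_{t,\theta}$ for the contact structure $\spn{X_t,Y_t}$ on
the slice at height $\theta$.

{\sc Step 1: move in $\theta$.} Apply the flow lemma to $A_t,X_t,Y_t$ with $t$
fixed. It gives diffeomorphisms $f_{t,\theta}$ carrying $\xi_{t,0}$ to
$\xi_{t,\theta}$. Here $b=0$, because $[A_t,X_t]=Y_t$. So the corrected field
is $W_t=A_t-cX_t$, and
$$\D_t=\spn{W_t,X_t}.$$
By (\ref{std}), $W_0=\ddth$.

{\sc Step 2: move in $t$.} Apply the flow lemma with $s=t$ to $\partial_t$ and
the restrictions of $X_t,Y_t$ to the bottom. It gives an isotopy $k_t$ carrying
$\xi=\xi_{0,0}$ to $\xi_{t,0}$.

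{\sc Step 3: read off the angle.} Define an isotopy of $\Omega$ by
$$\Phi_t(m,\theta)=\bigl(f_{t,\theta}(k_t(m)),\ \theta\bigr).$$
By Steps 1 and 2, $\Phi_t^*W_t=\ddth$, and $\Phi_t^*X_t$ is tangent to the
slices and lies in $\xi$. So $\Phi_t^*X_t$ is a positive multiple of $V(u_t)$
for a function $u_t:\Omega\to\R$, which is determined by smoothness in $t$ and
the initial value $u_0=\theta$. Consequently
\begin{equation}\label{straight}
\Phi_t^*\D_t=d\pi^{-1}\bigl(\R V(u_t)\bigr).
\end{equation}
For small $t$ we have $\ddth u_t>0$ and $u_t(m,\pi/2)-u_t(m,0)<\pi$. Thus
$U_t(m,\theta)=(m,u_t(m,\theta))$ is a diffeomorphism of $\Omega$ onto the
standard domain of the independent fields
$$V_{0t}=V(u_t(\cdot,0)),\qquad V_{1t}=V(u_t(\cdot,\pi/2)).$$
Since $\pi\circ U_t=\pi$, formula (\ref{prol}) shows that $U_t^*\D_0$ is the
right side of (\ref{straight}). Therefore $\psi_t=U_t\circ\Phi_t^{-1}$ is the
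required isomorphism.

Now let the deformation be constant near the ends. By (\ref{same}), the fields
in Step 2 are $\partial_t,V_0,V_1$, so that $k_t=\id$. Also
$\xi_{t,0}=\xi_{t,\pi/2}=\xi$, so that $\phi_t=f_{t,\pi/2}$ preserves $\xi$.
The field $X_t$ equals $V_0$ on the bottom and $V_1$ on the top. Hence, as
directions, $V_{0t}=V_0$ and $V_{1t}=\phi_t^*V_1$. Finally, $\psi_t$ takes the
integral curves of $W_t$ to fibers of $\pi$. By \S2.5 they are the
characteristic curves of $\D_t$, and so $\phi_t$ is the bottom-to-top map. QED

\subsection{Isomorphisms of prolongations; proof of Theorem 2}

\begin{lemma}\label{descent}
Let $Q,\tilde Q\subset S\eta$ be two standard domains, or let both be all of
$S\eta$. Suppose that a diffeomorphism $F:Q\to\tilde Q$ preserves the
prolongation and the tangent lines to the fibers. Then $F=\epsilon\hat f$ for a
unique sign $\epsilon$ and a unique diffeomorphism $f$ of $N$ preserving
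$\eta$.
\end{lemma}

{\sc Proof.} The fibers are connected, so $F$ covers a diffeomorphism $f$ of
$N$. By (\ref{prol}), the plane at $[v]$ projects to the line $\R v$. The plane
at $F[v]$ therefore projects to $\R\,df(v)$, which means that
$F[v]=[\pm df(v)]$. The sign is constant by continuity. The directions in a
fiber of $Q$ span $\eta$, so $f$ preserves $\eta$. QED

\medskip
By \S2.5 the lemma applies to every Engel isomorphism
$F:\Omega(V_0,V_1)\to\Omega(\tilde V_0,\tilde V_1)$. So $F=\epsilon\hat f$
with $f$ contact. A change of frame of determinant $\lambda$ multiplies
$V_0\wedge V_1\wedge[V_0,V_1]$ by $\lambda^2$. Thus all frames for $\xi$
orient $M$ in the same way, and $f$ preserves this orientation. It follows that
$F$ preserves the orientation of the four-manifold exactly when it preserves
the sense of the fibers, that is, when it takes bottom to bottom and top to
top. We conclude:

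\begin{quote}
$(*)$ The Engel isomorphisms which preserve the orientation of the
four-manifold are precisely the maps $\epsilon\hat f$, where $f$ is a contact
diffeomorphism carrying the directions of $V_0,V_1$ to those of
$\epsilon\tilde V_0,\epsilon\tilde V_1$.
\end{quote}

(Every such map does take the first domain onto the second, since $df$ is
linear.) The map $\epsilon\hat f$ sends a vector at $[v]$ lying over $v$ to a
vector at $[\epsilon\,df(v)]$ lying over $df(v)$. So a map in $(*)$ preserves
the orientation of $\D_0$ exactly when $\epsilon=+1$. This is Theorem 2. QED

\subsection{Proof of the realization lemma}

Put $f_t=\phi_t^{-1}$, and let $Z_t$ be the time-dependent vector field on
$S\xi$ which generates $\hat f_t$. Denote the bottom and top of $\Omega$ by $B$
and $T$. The hypersurface $\hat f_t(T)$ is the graph of the direction field
$\phi_t^*V_1$, so it never meets $B$. Choose a function $\chi$ on
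$S\xi\times J$ which is $0$ near $B\times J$ and $1$ near
$\{(\hat f_t(q),t):q\in T,\ t\in J\}$. Let $\psi_t$ be the isotopy of $S\xi$
generated by $\chi Z_t$. By compactness and the uniqueness of integral curves,
$$\psi_t=\id\ \hbox{ near }B,\qquad \psi_t=\hat f_t\ \hbox{ near }T .$$

The set $\psi_t(\Omega)$ is the region bounded by $B$ and $\hat f_t(T)$ which
lies on the side of $B$ where $\theta$ increases. This region is
$\Omega(V_0,\phi_t^*V_1)$, because by continuity the frames $V_0,\phi_t^*V_1$
all orient $\xi$ in the same way. Define
$$\D_t=\psi_t^*\D_0\quad\hbox{on }\Omega .$$
This is an Engel field, being the pull-back of one. It equals $\D_0$ near the
ends, since $\id$ and $\hat f_t$ preserve $\D_0$. Its characteristic curves are
the preimages of the fibers under $\psi_t$. The one which starts over $m$
therefore ends over $f_t^{-1}(m)=\phi_t(m)$. QED

\subsection{Proof of Theorem 3 on Zoll metrics}

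{\sc Part (A).} Let $M=STS^2$. By Background Theorem \ref{length}, the
geodesics of $g_t$ have a common length $\ell_t$ which is smooth in $t$. On
$M\times J$ consider the vector field $X=\ell_tG_{g_t}$. Its flow $\rho_\tau$
has period one and preserves $t$. Hence the average
$$A=\int_0^1\rho_\tau^*\,\partial_t\ d\tau$$
satisfies $dt(A)=1$ and $[A,X]=0$.

Apply the flow lemma to $A$, $X$ and $Y=K$. On every slice $\spn{X,Y}=\xi$, so
we obtain a contact isotopy $f_t$. Once more $b=0$, so $W=A-cX$ and
$$[W,X]=(Xc)\,X .$$
The flow of $W$ therefore preserves the line spanned by $X$, and by continuity
its direction. In other words, $f_t$ carries the direction of $G_{g_0}$ to that
of $G_{g_t}$. Since $K$ and $G_{g_t}$ are independent for every $t$, the
realization lemma applies to $\phi_t=f_t^{-1}$ and gives (A).

\medskip
{\sc Part (C).} Let $g,\tilde g$ be any two metrics on $S^2$. By $(*)$, the
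Engel isomorphisms $F:\Omega(K,G_g)\to\Omega(K,G_{\tilde g})$ which preserve
the orientation of the four-manifold are the maps $\epsilon\hat f$, where $f$
carries the directions of $K,G_g$ to those of $\epsilon K,\epsilon
G_{\tilde g}$. Such an $f$ preserves $\xi$ and the fibers of $STS^2$. Lemma
\ref{descent}, now with $\eta=TS^2$, gives $f=\delta\hat h$ for a sign $\delta$
and a diffeomorphism $h$ of $S^2$.

The map $[v]\mapsto[-v]$ preserves $K$ and reverses every geodesic field. So,
for any $\delta$ and $h$, the map $\delta\hat h$ carries the directions of
$K,G_g$ to those of $(\deg h)K,\ \delta G_{h_*g}$. All geodesic fields at $[v]$
project to positive multiples of $v$. The condition on $f$ thus says that
$\epsilon=\delta=\deg h$ and that $h$ is a projective equivalence from $g$ to
$\tilde g$.

We have obtained a bijection $F\leftrightarrow h$. Here $h$ is the map covered
by $F$, and $F$ is recovered from $h$ by differentiating twice. So smooth
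families correspond to smooth families, and the identity corresponds to the
identity. Composing with the isomorphisms $\psi_t$, $\tilde\psi_t$ of (A)
gives both assertions of (C).

\medskip
{\sc Part (B).} The constant family $\tilde g_t=g_0$ is represented by the
constant deformation, with $\tilde\psi_t=\id$. By (C), then, $\D_t$ is trivial
if and only if there is an isotopy of projective equivalences from $g_t$ to
$g_0$. If $j_t^*g_t=r_t^2g_0$, then $j_t^{-1}$ is such an isotopy.

Conversely, if such an isotopy exists, then $g_t$ has constant curvature by
Background Theorem \ref{beltrami}. By Gauss--Bonnet the curvature is
$r_t^{-2}$, where $4\pi r_t^2$ is the area of $g_t$. Fix $x\in S^2$. The
Gram--Schmidt process gives a smooth family of linear isometries
$(T_xS^2,r_t^2g_0)\to(T_xS^2,g_t)$ starting at the identity. Extend them to
isometries $j_t:(S^2,r_t^2g_0)\to(S^2,g_t)$; then $j_0=\id$. For every $y$,
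$$j_t\circ\exp^{g_0}_y=\exp^{g_t}_{j_t(y)}\circ\, d_yj_t .$$
Taking $y=x$ shows that $j_t(z)$ is smooth in $(t,z)$ for $z\ne-x$. Taking any
$y\neq\pm x$ then shows smoothness at $z=-x$. So $j_t$ is the required isotopy.
QED

\end{document}
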